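\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Beltrami fields without zeros]{Beltrami fields without zeros on open Riemannian three-manifolds}
\author{Claude}
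\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every real $\lambda\neq0$, every connected noncompact oriented Riemannian $3$-manifold carries a nowhere vanishing solution of $\curl u=\lambda u$. Such solutions exist in each homotopy class of nowhere vanishing vector fields, and they satisfy a Runge approximation theorem. The metric is prescribed and is only assumed to be smooth. As an application, we show that every cooriented contact structure which is overtwisted at infinity is, up to isotopy, orthogonal to a curl eigenfield of the given metric.
\end{abstract}

\maketitle

\section{Introduction}

Etnyre and Ghrist \cite{EG} showed that the study of Beltrami fields without zeros is a part of contact topology, provided that the Riemannian metric is allowed to vary. Their correspondence has since produced steady fluid flows with very rich dynamics; see for instance \cite{CMPP}. In these constructions one first chooses a contact form and then builds a metric to fit it. The purpose of this paper is to solve the existence problem on open manifolds when the metric is given in advance.

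Let $(M,g)$ be an oriented Riemannian $3$-manifold and let $\lambda\in\R\setminus\{0\}$. A vector field $u$ is a \emph{$\lambda$-Beltrami field} if
\[
\curl u=\lambda u.
\]
Such a field is a steady solution of the incompressible Euler equations, with pressure $-|u|^2/2$, and also a force-free magnetic field. Its zeros are the stagnation points of the flow. We call a vector field \emph{nonsingular} if it has no zeros. If $u$ is a nonsingular $\lambda$-Beltrami field, then the plane field $u^\perp$ is a contact structure. Conversely, by Chern and Hamilton \cite{CH}, every contact form is dual to a Beltrami field of some metric. Together with Gromov's $h$-principle \cite{Gromov}, this shows that each homotopy class of nonsingular fields on an open manifold contains a Beltrami field of \emph{some} metric.

Much less is known for a fixed metric. Enciso and Peralta-Salas \cite{EP12,EP15} used approximation theorems of Runge type to construct Beltrami fields in Euclidean space with knotted vortex lines and vortex tubes. These theorems do not control the zeros of the field away from the set of approximation. Nor can the zeros be removed by a perturbation, since nondegenerate zeros of a vector field are stable. Peralta-Salas and Slobodeanu \cite{PS} found explicit nonsingular curl eigenfields on the round sphere and the flat torus, some of which define overtwisted contact structures. On the side of rigidity, Etnyre, Komendarczyk and Massot \cite{EKM} showed that curvature bounds, combined with bounds on the field, can force the contact structure to be tight. To our knowledge, it was not known whether an arbitrary metric, even on a ball, admits a nonsingular $\lambda$-Beltrami field.

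Models for a positive answer come from complex analysis. Gunning and Narasimhan \cite{GN} proved that every open Riemann surface has a holomorphic function without critical points, and Forstneri\v c \cite{Forstneric} extended this to Stein manifolds, with approximation. Their proofs use multiplication by exponentials and composition with biholomorphic maps, respectively. Neither operation is available for Beltrami fields.

We call a compact set $K\subseteq M$ \emph{Runge} if no component of $M\setminus K$ is relatively compact. Homotopies of nonsingular fields are always taken through continuous nonsingular fields. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a connected, noncompact, oriented, smooth Riemannian $3$-manifold without boundary, and let $\lambda\in\R\setminus\{0\}$.
\begin{itemize}
\item[(a)] There is a nonsingular $\lambda$-Beltrami field on $M$. In fact, every homotopy class of nonsingular vector fields contains one.
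\item[(b)] Let $K\subseteq M$ be Runge and let $f$ be a nonsingular $\lambda$-Beltrami field on a neighborhood of $K$. For every integer $r\geq0$ and every $\varepsilon>0$ there is a nonsingular $\lambda$-Beltrami field $u$ on $M$ such that
\[
\|u-f\|_{C^r(K)}<\varepsilon.
\]
If $f$ is the restriction of a continuous nonsingular field on $M$, then $u$ can be chosen homotopic to that field.
\end{itemize}
\end{theorem}

The metric need not be complete or real analytic. Noncompactness cannot be dropped, because the curl operator of a closed manifold has only countably many eigenvalues. The theorem gives no bound on the growth of $u$ at infinity.

We prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Starting from a contact form, we use contact isotopies and a rapidly oscillating correction to confine the error $\curl f-\lambda f$ to finitely many thin regions, which we call wells. Linear Runge approximation then gives an exact solution, over which we have no control inside the wells. We add to it a high frequency solution which is small outside the wells and dominant inside them. Its leading term is a theta series and vanishes along many curves. The main point is to choose the phases so that, along all these curves, the next term of the expansion points in one prescribed direction.

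Several ingredients are classical. Correcting an exponentially growing approximate solution by a weighted estimate is the method of complex geometrical optics \cite{SU}. Gaussian approximate solutions and the Carleman estimates that we need go back to H\"ormander \cite[Chapters VI and VIII]{Hormander}. Sums of modes of increasing frequency, each dominant in its own layer, occur in counterexamples to unique continuation such as \cite{Plis}.

Finally, we realize a large class of contact structures up to isotopy. A contact structure is \emph{overtwisted at infinity} if, for each compact set, every component of its complement that is not relatively compact is overtwisted.

\begin{corollary}\label{cor:contact}
Let $(M,g)$ be as in Theorem \ref{thm:main} and let $\lambda>0$. Every cooriented positive contact structure on $M$ which is overtwisted at infinity is isotopic to $u^\perp$ for some nonsingular $\lambda$-Beltrami field $u$.
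\end{corollary}

Negative contact structures correspond in the same way to $\lambda<0$. The proof is in Section \ref{sec:overtwisted}. Our method does not decide which tight contact structures can be realized.

\section{Beltrami fields and contact structures}\label{sec:prelim}

This section collects the linear theory and the facts from contact topology used later. From now on $(M,g)$ and $\lambda$ are as in Theorem \ref{thm:main}. After reversing the orientation if necessary, we have $\lambda>0$, and we write Beltrami for $\lambda$-Beltrami. The metric is denoted by $\ip{\cdot}{\cdot}$ and is extended complex bilinearly. The $1$-form dual to a field $f$ is $f^\flat$. A property holds \emph{near} a set if it holds on an open neighborhood of that set.

A \emph{Runge domain} is a Runge set which is a smooth $3$-dimensional submanifold with boundary, possibly empty or disconnected. Filling in holes shows that $M$ is exhausted by Runge domains. Every Runge set $K$ has arbitrarily small neighborhoods that are Runge domains. Indeed, a smooth compact neighborhood has finitely many holes, and these can be opened by removing thin tubes along paths in $M\setminus K$.

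\subsection{The Beltrami operator}
Set
\[
\cB=\curl-\lambda,\qquad \cQ=\curl+\lambda+\lambda^{-1}\nabla\dv,\qquad \cP=\curl\curl-\nabla\dv-\lambda^2 .
\]
Then $\cB\cQ=\cQ\cB=\cP$. The operator $\cP$ is formally self-adjoint, and $-\cP$ differs from the connection Laplacian $\operatorname{tr}\nabla^2$ by a term of order zero. Hence $\cP$ is elliptic and has the unique continuation property \cite{Aronszajn}. In particular, a locally uniform limit of Beltrami fields is Beltrami, and all derivatives converge locally uniformly.

\begin{lemma}\label{lem:linear}
\begin{itemize}
\item[(i)] Let $\Omega\subseteq M$ be open and relatively compact. There is $C>0$ such that for every smooth field $F$ with compact support in $\Omega$ there is a smooth field $w$ with $\cB w=F$ near $\overline\Omega$ and
\[
\sup_{\overline\Omega}|w|\leq C\left(\|F\|_{L^4}+\|\dv F\|_{L^4}\right).
\]
\item[(ii)] A field that is Beltrami near a Runge set $K$ is a uniform limit on $K$ of Beltrami fields on $M$.
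\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose an open set $\Omega'$ with $\Omega\Subset\Omega'\Subset M$. We have $\|\phi\|_{L^2}\leq C\|\cP\phi\|_{L^2}$ for all test fields $\phi$ in $\Omega'$. Otherwise, elliptic estimates and Rellich's theorem would give a nonzero solution of $\cP\phi=0$ with compact support, contrary to unique continuation. By duality there is $\gamma$ with $\cP\gamma=F$ in $\Omega'$ and $\|\gamma\|_{L^2}\leq C\|F\|_{L^2}$. Moreover, $-(\Delta+\lambda^2)\dv\gamma=\dv F$. Interior $W^{2,4}$ estimates and the Sobolev embedding now bound $\gamma$ and $\dv\gamma$ in $C^1$ near $\overline\Omega$. Take $w=\cQ\gamma$.

(ii) The Lax--Malgrange theorem \cite[Chapitre III]{Malgrange} applies to elliptic operators whose adjoint has the unique continuation property. It says that a solution near a Runge set can be approximated on that set, with all derivatives, by global solutions. If $f$ is Beltrami near $K$, then $\cP f=0$ and $\cQ f=2\lambda f$ there. Approximate $f$ by global solutions $\gamma$ of $\cP\gamma=0$ and take $\cQ\gamma/(2\lambda)$. This reduction is as in \cite{EP12}.
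\end{proof}

\begin{lemma}\label{lem:carleman}
Let $U_1\subseteq M$ be open and relatively compact, and let $t$ be a smooth real function without critical points near $\overline{U_1}$. Put $\Phi=e^{At}-1$ with $A$ sufficiently large. Then there is $C>0$ such that, for all large $\tau$ and all $F\in L^2(U_1)$, the equation $\cP\gamma=F$ has a solution in $U_1$ with
\[
\|e^{-\tau\Phi}\gamma\|_{L^2}\leq C\|e^{-\tau\Phi}F\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For large $A$, the Carleman estimate
\[
\tau^{3/2}\|e^{\tau\Phi}\phi\|_{L^2}+\tau^{1/2}\|e^{\tau\Phi}\nabla\phi\|_{L^2}\leq C\|e^{\tau\Phi}\Delta\phi\|_{L^2},\qquad \phi\in C_c^\infty(U_1),
\]
holds for all large $\tau$; see \cite[Chapter VIII]{Hormander} or \cite[Section 3]{LL}. It absorbs terms of lower order. By local frames and a partition of unity it therefore holds for $\cP$ as well. The assertion follows by duality.
\end{proof}

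\subsection{Contact structures}
Our general reference is \cite{Geiges}. We say that a smooth field $f$ is \emph{positive} if $\ip{f}{\curl f}>0$, that is, if $f^\flat$ is a positive contact form. Nonsingular Beltrami fields are positive. A compact set is \emph{standard} for $f$ if it has a neighborhood on which $f^\perp$ is contactomorphic to an open subset of $(\R^3,\ker(dz-y\,dx))$. Points are standard by Darboux's theorem. We use the following results.
\begin{itemize}
\item[(C1)] Let $K$ be a Runge domain. A continuous nonsingular field on $M$ which is positive near $K$ is homotopic, relative to a neighborhood of $K$, to a positive field on $M$. This is the relative form of Gromov's $h$-principle \cite{Gromov}, \cite[Section 7.2]{EM}.
\item[(C2)] An open subset of $(\R^3,\ker(dz-y\,dx))$ which is diffeomorphic to $\R^3$ is contactomorphic to the whole space. Indeed, it is tight by \cite{Bennequin}, and tight contact structures on $\R^3$ are unique by \cite{Eliashberg}.
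\item[(C3)] On a connected contact manifold, any finite tuple of distinct points can be moved to any other such tuple of the same length by a compactly supported contact isotopy \cite{Boothby}.
\item[(C4)] Two cooriented positive contact structures on $M$ which are overtwisted at infinity and homotopic as plane fields are isotopic \cite{Eliashberg}.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to an extension step}
The theorem follows by iterating the next statement.

\begin{proposition}\label{prop:step}
Let $K$ and $L$ be Runge domains with $K\subseteq\inte L$. Let $f$ be a continuous nonsingular field on $M$ which is Beltrami near $K$, and let $\varepsilon>0$. Then $f$ is homotopic to a nonsingular field on $M$ which is Beltrami near $L$, by a homotopy that stays within $\varepsilon$ of $f$ on $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:step}]
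Part (a) is the case $K=\emptyset$ of (b). Choose a Runge domain $K_0$ with $K\subseteq\inte K_0$ such that $f$ is nonsingular and Beltrami near $K_0$. The only obstruction to extending a section of the unit sphere bundle from $K_0$ to $M$ lies in $H^3(M,K_0;\Z)$. This group vanishes because $K_0$ is Runge. Thus $f$ agrees near $K_0$ with a continuous nonsingular field $f_0$ on $M$. If an extension is prescribed, we take it as $f_0$.

Choose Runge domains $K_j$ exhausting $M$, with $K_j\subseteq\inte K_{j+1}$. Proposition \ref{prop:step} gives nonsingular fields $f_j$ on $M$ which are Beltrami near $K_j$, and homotopies from $f_j$ to $f_{j+1}$ which stay within $\varepsilon_j$ of $f_j$ on $K_j$. For a given $\varepsilon'>0$ we require
\[
\varepsilon_j\leq 2^{-j-2}\min\Big\{\varepsilon',\ \min_{i\leq j}\inf_{K_i}|f_i|\Big\}.
\]
Then $f_j$ converges locally uniformly to a nonsingular Beltrami field $u$. The infinite concatenation of the homotopies extends continuously to a homotopy from $f_0$ to $u$. Since $|u-f|\leq\varepsilon'$ on $K_0$, interior estimates give $\|u-f\|_{C^r(K)}<\varepsilon$ if $\varepsilon'$ is small.
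\end{proof}

For the remainder of the section we fix $K$ and $L$ as in Proposition \ref{prop:step}.

\subsection{Moving the error into boxes}
We first solve the Beltrami equation near a surface.

\begin{lemma}\label{lem:surface}
Let $\Omega\subseteq M$ be open and relatively compact. Let $f$ be positive near $\overline\Omega$ and Beltrami near a compact set $A\subseteq\Omega$. Let $A'$ be a compact subset of a cooriented embedded surface $\Sigma\subseteq\Omega$, and let $\varepsilon>0$. Then $f$ is homotopic over $\overline\Omega$ to a field $f'$ which is positive near $\overline\Omega$ and Beltrami near $A\cup A'$. Moreover, we can arrange that
\begin{itemize}
\item[(i)] the homotopy stays within $\varepsilon$ of $f$ on $A$;
\item[(ii)] the components of $f$ and $f'$ tangent to $\Sigma$ differ by less than $\varepsilon$;
\item[(iii)] finitely many given compact subsets of $\Omega$ that are standard for $f$ are standard for $f'$.
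\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha=f^\flat$, let $n$ be the unit normal of $\Sigma$, and put $c=\lambda^{-1}\ip{\curl f}{n}$. The function $c$ depends only on the pullback of $\alpha$ to $\Sigma$. Consider the following conditions on a field $n'$ along $\Sigma$:
\[
\ip{n'}{n}>0,\qquad \alpha(n')=c.
\]
They are convex, and they have local solutions. Where $\alpha|_{T\Sigma}\neq0$, add a suitable tangent field to $n$. At a point where $\alpha|_{T\Sigma}=0$, positivity gives $c\,\alpha(n)>0$, so we can take $n'=cn/\alpha(n)$ nearby. Near $A$ we can take $n'=n$. A partition of unity thus gives $n'$ which satisfies the first condition everywhere and the second near $A'$, and which equals $n$ outside a compact subset of $\Sigma\setminus A$.

Write $n'=e^hn+\frac{e^h-1}{h}X$ with $X$ tangent to $\Sigma$. Use normal coordinates along $\Sigma$, with signed distance $x$. Let $\chi\in C_c^\infty(\R)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $0$. For small $\delta$, let $\iota$ be the time one map of the vector field $\chi(x/\delta)\,x\,(h\partial_x+X)$. It fixes $\Sigma$ pointwise and satisfies $d\iota(n)=n'$. The flow is supported in $\Omega\setminus A$ and moves points by $O(\delta)$. We may therefore replace $\alpha$ by $\iota^*\alpha$ without affecting (i)--(iii). After this replacement $\alpha(n)=c$ on $\Sigma$ near $A'$. In other words, $F=\cB f$ is tangent to $\Sigma$ there.

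Choose $\rho\in C_c^\infty(\Sigma)$ with $0\leq\rho\leq1$, equal to $1$ near $A'$ and supported where this tangency holds. Put $\theta=\rho\,\chi(x/\delta')$. Since $\ip{F}{\nabla x}=O(|x|)$ over $\supp\rho$, both $\theta F$ and $\dv(\theta F)$ remain bounded as $\delta'\to0$. Their supports have volume $O(\delta')$. By Lemma \ref{lem:linear}(i) we can solve $\cB w=\theta F$ with $w\to0$ uniformly on $\overline\Omega$. For $0\leq s\leq1$ set $f_s=f-sw$. Then $\cB f_s=(1-s\theta)F$, and hence
\[
\ip{f_s}{\curl f_s}=(1-s\theta)\ip{f}{\curl f}+s\theta\lambda|f|^2+o(1).
\]
For small $\delta'$ this has a positive lower bound independent of $s$ and $\delta'$. The field $f'=f_1$ is Beltrami near $A\cup A'$ and satisfies (i) and (ii).

For (iii) we use the proof of Gray's stability theorem \cite[Theorem 2.2.2]{Geiges}. Let $X_s$ be the field in $f_s^\perp$ with $df_s^\flat(X_s,\cdot)=w^\flat$ on $f_s^\perp$. Where it is defined, its flow carries $f_0^\perp$ to $f_s^\perp$. We have $|X_s|\leq|w||f_s|/\ip{f_s}{\curl f_s}$, which tends to zero uniformly. So for small $\delta'$ the backward flow carries each of the given compact sets into the neighborhood which makes it standard for $f$.
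\end{proof}

A \emph{box} for a field $f$ is an open set $Q\subseteq M\setminus K$ with a chart $(x,y,z)$ onto $(-2,2)^3$ such that $L\cap Q=\{z\leq0\}$ and
\[
\ip{f}{Y_0}>0\ \text{ on } Q,\qquad\text{where } Y_0=\partial_y+2y\,\partial_z .
\]
We put $\beta=1+z-y^2$, so that $Y_0x=Y_0\beta=0$. The \emph{core} of $Q$ is the set $\{|x|<1,\ \beta>0,\ z<0\}$. The \emph{slices} of $Q$ are the surfaces $\{x=c\}$ with $|c|<1$.

\begin{lemma}\label{lem:boxes}
Let $f$ and $\varepsilon$ be as in Proposition \ref{prop:step}, and let $\Omega\supseteq L$ be open and relatively compact. After a homotopy over $\overline\Omega$ which stays within $\varepsilon$ of $f$ on $K$, the field $f$ is smooth and $L\cap\supp\cB f$ lies in the union of the cores of finitely many disjoint boxes for $f$.
\end{lemma}

\begin{proof}
By (C1) we may assume that $f$ is positive. Take a smooth triangulation of $L$ so fine that each closed $3$-simplex is standard, and that $f$ is Beltrami near the union $A$ of those which meet $K$. Apply Lemma \ref{lem:surface} to the $2$-simplices one after another, adding each to $A$ once it has been treated. Afterwards $f$ is positive near $\overline\Omega$ and the $3$-simplices are still standard. The set $L\cap\supp\cB f$ is now a union of compact sets $S_1,\dots,S_k$ which lie in distinct open $3$-simplices $O_i\subseteq\inte L\setminus K$.

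By (C2), each $O_i$ is contactomorphic to the standard $\R^3$. Let $p_i\in O_i$ correspond to the origin. Cut off the contact Hamiltonian of the flow $(e^{-s}x,e^{-s}y,e^{-2s}z)$ outside a large ball. This gives a contact isotopy, compactly supported in $O_i$, which moves $S_i$ into any prescribed neighborhood of $p_i$.

As $K$ is Runge, the component of $\inte L\setminus K$ containing $p_i$ is adjacent to an open part of $\partial L$. A contact structure has no integral surfaces, so $f^\perp$ is transverse to $\partial L$ on a dense subset of that part. At such a point choose coordinates with $L=\{z\leq0\}$ and $\ip{f}{\partial_y}>0$. Rescaling $x$ and $y$ by a small factor and $z$ by its square gives a box $Q_i$ whose core lies in this component. We can take the $Q_i$ disjoint.

By (C3), a contact isotopy with compact support in $\inte L\setminus K$ moves each $p_i$ into the core of $Q_i$. Precede it by the isotopies in the $O_i$. We obtain a contactomorphism $\Psi$ which preserves the coorientation, is compactly supported in $\inte L\setminus K$, and maps $S_i$ into the core of $Q_i$. The sets $\Psi^{-1}(Q_i)$, with the transported charts, are the required boxes.
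\end{proof}

\subsection{Construction of wells}
A \emph{well} consists of an open set $U\subseteq M$, smooth real functions $t,\psi$ without critical points on $U$, and a smooth vector field $Y$ on $U$, such that
\begin{itemize}
\item[(W1)] $\ip{\nabla t}{\nabla\psi}=0$ and $Yt=Y\psi=0$ on $U$;
\item[(W2)] the set $W=\{p\in U\cap L \mid t(p)\geq0\}$ is compact;
\item[(W3)] the function $\kappa_0=|\nabla t|/|\nabla\psi|$ satisfies $Y\kappa_0>0$ on $W$.
\end{itemize}
We call $W_0=W\cap\{t=0\}$ the \emph{wall} of the well. A finite disjoint union of wells is a well.

\begin{lemma}\label{lem:well}
Let $\Sigma$ be a slice of a box, let $\Sigma^+=\Sigma\cap\{\beta\geq0,\ z\leq1\}$, and let $\varepsilon>0$. There is a well such that $U$ lies within distance $\varepsilon$ of $\Sigma^+$, the set $\{t>0\}$ contains the intersection of $\Sigma$ with the core, and $|Y-Y_0|<\varepsilon$ on the wall.
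\end{lemma}

\begin{proof}
Use $(\beta,y)$ as coordinates on $\Sigma$. In these coordinates $Y_0=\partial_y$. The set $\Sigma^+$ is compact, and $0\leq\beta\leq2$ on it. Let $V$ be the gradient of $\beta$ for the induced metric on $\Sigma$.

\emph{Step 1: a function on the slice.} Choose $h_0,C_0>0$ such that the following holds on $\Sigma^+$ for all constants $h\in[0,h_0]$: the functions $V\beta+hVy$ and $|d\beta+h\,dy|$ are positive, and the $y$-derivatives of their logarithms are at most $C_0$ in absolute value. Put $a=5C_0$. For $R\geq a/h_0$ define
\[
E=e^{R(2-\beta)},\qquad \tau=\beta e^{ay-E},\qquad \Gamma=V\tau .
\]
Then
\[
d\tau=e^{ay-E}(1+\beta RE)\big(d\beta+h(\beta)\,dy\big),\qquad h(\beta)=\frac{a\beta}{1+\beta RE},
\]
and $0\leq h(\beta)\leq h_0$ on $\Sigma^+$. Thus on $\Sigma^+$ we have $\Gamma>0$ and
\begin{equation}\label{eq:slopes}
|\partial_y\log\Gamma-a|\leq C_0,\qquad \big|\partial_y\log|d\tau|-a\big|\leq C_0,\qquad \big|\partial_y\log|d\beta|\big|\leq C_0 .
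\end{equation}
For $\beta>0$,
\[
V^2\log\tau=-(\beta^{-2}+R^2E)(V\beta)^2+(\beta^{-1}+RE)V^2\beta+aV^2y .
\]
The sum of the terms not involving $R$ is bounded above, and $E\geq1$. We fix $R$ so large that this expression is negative on $\Sigma^+\cap\{\beta>0\}$. Then $\tau V\Gamma<\Gamma^2$ on all of $\Sigma^+$.

For $p$ near $\Sigma^+$ and $s\in\R$ set
\[
m=-\frac{V\Gamma}{4\Gamma},\qquad J=1+2s^2m,\qquad t_0=\tau-\frac{s^2}{2}\Gamma .
\]
Then $Vt_0=\Gamma J$, and so $(J\partial_s+sV)t_0=0$. For $p\in\Sigma^+$, the function $J$ is affine in $s^2$ and positive for $s^2=0$ and $s^2=2\tau/\Gamma$. Hence it is positive wherever $t_0\geq0$. We can therefore choose a small neighborhood $\Sigma'\Subset\Sigma$ of $\Sigma^+$ and $\eta>0$ such that $\Gamma$ and $J$ are positive on the compact closure of
\[
O=\{(p,s)\in\Sigma'\times\R\mid t_0(p,s)>-\eta\}.
\]

\emph{Step 2: the functions $t$ and $\psi$.} For small $\delta>0$, identify $O$ with an open set $U\subseteq M$ by $(p,s)\mapsto\exp_p(\delta s\,n)$, where $n$ is the unit normal. The metric becomes $\delta^2ds^2+g_{\delta s}$, with $g_{\delta s}$ a family of metrics on $\Sigma'$. Define
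\[
\beta_\delta=\beta+\delta^2s^2m,\qquad \Lambda=\delta^{-2}\beta_\delta,\qquad \psi=se^{\Lambda}.
\]
Then $\nabla\psi=\delta^{-2}e^\Lambda(J\partial_s+sV_\delta)$, where $V_\delta$ is the gradient of $\beta_\delta(\cdot,s)$ for $g_{\delta s}$. The field $V_\delta$ is smooth in $(p,s,\delta)$ up to $\delta=0$, and $V_0=V$.

Let $\chi$ be a cutoff function which equals $1$ on $O$ and has compact support where $\Gamma,J>0$. The linear transport problem
\[
\partial_sr+\chi J^{-1}sV_\delta r=\chi J^{-1}s(V-V_\delta)t_0,\qquad r|_{s=0}=0,
\]
has a solution that is smooth in $(p,s,\delta)$. It vanishes for $\delta=0$, and $\partial_sr=0$ for $s=0$. Hence $r=\delta s^2r_1$ with $r_1$ smooth. Put
\[
t=t_0+\delta s^2r_1 .
\]
Then $\ip{\nabla t}{\nabla\psi}=0$ on $U$. With $Z=s^2/\delta^2$ we have
\begin{equation}\label{eq:norms}
|\nabla t|^2=A_1+ZB_1,\qquad |\nabla\psi|^2=\delta^{-2}e^{2\Lambda}(A_2+ZB_2),
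\end{equation}
where $A_1,B_1,A_2,B_2$ differ from $|d\tau|^2,\Gamma^2,1,|d\beta|^2$, respectively, by $\delta$ times a smooth function of $(p,s,\delta)$. Here all terms containing the factor $s^2=\delta^2Z$ have been included in $ZB_i$. In particular, $t$ and $\psi$ have no critical points for small $\delta$.

If $t(p,s)\geq0$ and $\delta$ is small, then $\tau(p)\geq0$ and $t_0(p,s)\geq-\eta/2$. If the point also lies in $L$, then $z(p)\leq1$, so that $p\in\Sigma^+$. This proves (W2). For $s=0$ we have $t=\tau$, which is positive in the core.

\emph{Step 3: the field $Y$.} We look for it in the form
\[
Y=\partial_y+\rho s\,\partial_s-\delta^2\gamma V,\qquad \gamma=\frac{\rho J+s^2\partial_ym}{V\beta_\delta}.
\]
This choice of $\gamma$ gives $Y\Lambda=-\rho$, and hence $Y\psi=0$. Since $\partial_y\tau=a\tau$, the equation $Yt=0$ is equivalent to
\[
\rho=\frac{at+\frac12s^2\big(a\Gamma-\partial_y\Gamma+O(\delta)\big)}{s^2\big(\Gamma+O(\delta)\big)+\delta^2\big(J^2\Gamma/V\beta+O(\delta)\big)} .
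\]
The denominator is positive, so $Y$ is smooth and (W1) holds. For small $\delta$, \eqref{eq:slopes} gives
\begin{equation}\label{eq:rho}
\rho\geq-C_0\ \text{ on } W,\qquad |\rho|\leq C_0\ \text{ on } W_0 .
\end{equation}
As $|\partial_s|=\delta$, it follows that $Y=Y_0+O(\delta)$ on the wall.

It remains to check (W3). Put $w_i=ZB_i/(A_i+ZB_i)\in[0,1]$. We have $YZ=2\rho Z$ and $\gamma=O(1+|\rho|)$. So \eqref{eq:norms} gives
\begin{align*}
Y\log\kappa_0={}&\rho(1+w_1-w_2)+(1-w_1)\,\partial_y\log|d\tau|+w_1\,\partial_y\log\Gamma\\
&-w_2\,\partial_y\log|d\beta|+O\big(\delta(1+|\rho|)\big).
\end{align*}
The quotients $B_i/A_i$ are bounded above and away from zero. Treating $Z\leq1$ and $Z\geq1$ separately, we see that $c\leq1+w_1-w_2\leq2$ with $c>0$ independent of $\delta$. Thus, where $\rho\geq0$, the first term absorbs the error $O(\delta|\rho|)$. By \eqref{eq:slopes} and \eqref{eq:rho},
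\[
Y\log\kappa_0\geq-2C_0+(a-C_0)-C_0-O(\delta)=C_0-O(\delta)\qquad\text{on } W.
\]
This is positive for small $\delta$.
\end{proof}

\subsection{Removing the zeros in a well}
The next lemma is the analytic core of the proof. No assumption is made on the size or the zeros of $v$ in $W\setminus W_0$.

\begin{lemma}\label{lem:wave}
Let $(U,t,\psi,Y)$ be a well. Let $v$ be Beltrami near $L$, without zeros on $L\setminus W$, and such that $\ip{v}{Y}>0$ on $W_0$. Then there are fields $u_N$, Beltrami near $L$, which converge to $v$ uniformly on compact subsets of $L\setminus W$ and have no zeros on $L$ for large $N$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} Choose open sets $W\subseteq U_1\Subset U_2\Subset U$. Put
\[
\Phi=e^{At}-1,\qquad \kappa=\frac{|\nabla\Phi|}{|\nabla\psi|}=Ae^{At}\kappa_0 .
\]
Fix $A$ so large that Lemma \ref{lem:carleman} applies on $U_1$, that $\ip{\nabla\Phi}{\nabla\kappa}>0$ on $\overline{U_2}$, and that
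\begin{equation}\label{eq:tilt}
\frac{|\nabla\Phi|\,Y\kappa}{\ip{\nabla\Phi}{\nabla\kappa}}
=\frac{|\nabla t|\,Y\log\kappa_0}{A|\nabla t|^2+\ip{\nabla t}{\nabla\log\kappa_0}}\leq\frac{\ip{v}{Y}}{|v|}\qquad\text{on } W_0 .
\end{equation}
On $U_2$ define
\[
\zeta=\nabla\Phi+i\kappa\nabla\psi,\quad \mu=\ip{\zeta}{\nabla\kappa},\quad q=\frac{\kappa|\nabla\psi|^2}{2\mu},\quad \eta=i\nabla\psi+2q\nabla\kappa .
\]
Then $\re\mu>0$, $\re q>0$, and $\ip{\zeta}{\zeta}=\ip{\zeta}{\eta}=0$. Let $\nu$ be the component of $\nabla\kappa$ orthogonal to the plane spanned by $\nabla t$ and $\nabla\psi$. In the complexification of this plane, the only vectors orthogonal to the null vector $\zeta$ are its multiples. Hence
\begin{equation}\label{eq:eta}
\eta-2q\nu\in\C\zeta .
\end{equation}

\emph{Step 2: Gaussian packets.} Let $N$ be a large integer. For $k\in\Z$ put
\[
\xi=k-N\kappa,\qquad G_k=\exp\big(N^2\Phi+ikN\psi-q\xi^2\big).
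\]
Let $P(p,\xi)$ be a polynomial in $\xi$ whose coefficients are smooth tensor fields in $p$. Then $\nabla(G_kP)=G_kDP$, where
\[
D=N^2\zeta+N(\xi\eta-\nabla\kappa\,\partial_\xi)+(\nabla_p-\xi^2\nabla q).
\]
Since $\ip{\zeta}{\zeta}=\ip{\zeta}{\eta}=0$, for vector valued $P$ we get
\[
-G_k^{-1}\cP(G_kP)=\big(-2N^3\mu\,\partial_\xi+N^2(2\nabla_\zeta+L_2)+NL_1+L_0\big)P .
\]
The differential operators $L_j$ preserve polynomials in $\xi$ and do not depend on $k$ or $N$. Moreover, $L_2$ contains no derivatives with respect to $p$.

Given a smooth complex function $b$, put $P_0=b\nabla\Phi/|\nabla\Phi|^2$ and $P_{-1}=P_{-2}=0$. Define polynomials $P_1,\dots,P_7$ by
\[
2\mu\,\partial_\xi P_j=(2\nabla_\zeta+L_2)P_{j-1}+L_1P_{j-2}+L_0P_{j-3},\qquad P_j(p,0)=0,
\]
and set $\gamma_k[b]=G_k\sum_{j=0}^7N^{-j}P_j$. Then
\begin{equation}\label{eq:residual}
\cP\gamma_k[b]=G_k\,O(N^{-5}).
\end{equation}
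In this step, $O(N^{-j})$ denotes $N^{-j}$ times a polynomial in $\xi$ and $N^{-1}$ with smooth coefficients independent of $k$ and $N$.

We have $\ip{\zeta}{P_0}=b$. The first equation of the recursion gives
\[
\ip{\zeta}{P_1}=\mu^{-1}\ip{\zeta}{\nabla b}\,\xi+bR_1(p,\xi),
\]
where the polynomial $R_1$ does not depend on $b$. Now apply $\lambda\cQ=\nabla\dv+\lambda\curl+\lambda^2$. Only $\nabla\dv$ contributes to the orders $N^4$ and $N^3$. Using \eqref{eq:eta} we find
\begin{equation}\label{eq:packet}
\lambda N^{-3}\cQ\gamma_k[b]=G_k\Big\{\big(Nb+\mu^{-1}\ip{\zeta}{\nabla b}\,\xi+bR(p,\xi)\big)\zeta+2qb\,\xi\nu+O(N^{-1})\Big\},
\end{equation}
where $R$ is a scalar polynomial in $\xi$ that is again independent of $b$.

\emph{Step 3: the amplitudes.} Let $l$ range over $\Z+\frac12$ and put $\epsilon_l=(-1)^{l+1/2}$. For $\re q>0$, the Jacobi theta function
\[
\Theta(Z)=\sum_l\epsilon_le^{-ql^2+lZ}
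\]
vanishes exactly on the lattice $2q\Z+2\pi i\Z$, and its zeros are simple \cite[Chapter XXI]{WW}. Therefore
\[
\theta_1=\Theta'(0)=\sum_l\epsilon_l\,l\,e^{-ql^2}\qquad\text{and}\qquad \theta_2=i\Theta(\pi i)=\sum_le^{-ql^2}
\]
do not vanish. As the half-plane $\re q>0$ is simply connected, $\arg(q\theta_1)$ has a smooth branch there. Through $q=q(p)$ we regard all these quantities as functions on $U_2$. Put
\[
r=\frac1{\theta_1}\sum_l\epsilon_le^{-ql^2}R(p,l),\qquad c=\frac{i\pi\theta_1}{2\kappa\theta_2},\qquad \ell(z)=\kappa\,\frac{\im(\mu z)}{\re\mu}\quad(z\in\C).
\]
At each point, $\ell$ is the real linear functional with $\ell(q)=0$ and $\ell(i)=\kappa$.

We take $b=e^{i\omega}$ with $\omega$ real, and write $B=i\mu^{-1}\ip{\zeta}{\nabla\omega}$. We claim that $\omega$ can be chosen so that
\begin{equation}\label{eq:phase}
\omega-\ell(B)=\omega_0:=\ell(r)+\frac\pi2-\arg(q\theta_1)\qquad\text{on } U_1 .
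\end{equation}
Note that $\omega_0$ does not depend on $\omega$. The field $X=\nabla\Phi/\ip{\nabla\Phi}{\nabla\kappa}$ satisfies $X\kappa=1$ and $\ell(B)=\kappa X\omega$. So \eqref{eq:phase} reads $X(\omega/\kappa)=-\omega_0/\kappa^2$. Take $\chi_1\in C_c^\infty(U_2)$ equal to $1$ on $U_1$, and solve
\[
\partial_s\varphi+\chi_1X\varphi=-\chi_1\omega_0/\kappa^2,\qquad \varphi(0,\cdot)=0,
\]
on $\R\times U_2$. Then $\omega(p)=\kappa(p)\,\varphi(\kappa(p),p)$ satisfies \eqref{eq:phase}.

\emph{Step 4: exact solutions.} Set
\[
\gamma=\sum_{k\in\Z}\big((-1)^k\gamma_k[b]+N^{-1}\gamma_k[bc]\big).
\]
For each $j$, the sums $\sum_k(1+|\xi|)^j|e^{-q\xi^2}|$ are bounded on $U_1$, uniformly in $N$. By \eqref{eq:residual},
\[
|\cP\gamma|+N^{-2}|\nabla\cP\gamma|\leq CN^{-5}e^{N^2\Phi}\qquad\text{on } U_1 .
\]
Lemma \ref{lem:carleman} with $\tau=N^2$ gives $\gamma'$ with $\cP\gamma'=\cP\gamma$ and $\|e^{-N^2\Phi}\gamma'\|_{L^2}\leq CN^{-5}$. On a ball of radius $N^{-2}$ the weight varies by a bounded factor. Rescaled interior estimates on such balls yield
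\[
|\nabla^j\gamma'|\leq CN^{2j-2}e^{N^2\Phi},\qquad j\leq2,
\]
on compact subsets of $U_1$. The complex field $H_N=\lambda N^{-3}\cQ(\gamma-\gamma')$ satisfies $\cB H_N=0$. By \eqref{eq:packet},
\begin{equation}\label{eq:H}
H_N=e^{N^2\Phi}\big(S_N\zeta+2T_N\nu+O(N^{-1})\big)
\end{equation}
uniformly on compact subsets of $U_1$, where
\begin{align*}
S_N&=b\sum_ke^{ikN\psi-q\xi^2}\Big((-1)^k\big(N+B\xi+R(p,\xi)\big)+c\Big),\\
T_N&=bq\sum_k(-1)^k\,\xi\,e^{ikN\psi-q\xi^2}.
\end{align*}
In particular, $S_N=O(N)$ and $T_N=O(1)$.

Let $\chi\in C_c^\infty(U_1)$ be equal to $1$ near $W$. Then $\Phi<0$ on the compact set $L\cap\supp\nabla\chi$. Hence, on a fixed neighborhood of $L$, the field $\cB(\chi\re H_N)=\nabla\chi\times\re H_N$ and its divergence $-\lambda\ip{\nabla\chi}{\re H_N}$ tend to zero uniformly. Cut this field off inside that neighborhood and apply Lemma \ref{lem:linear}(i). We obtain fields
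\[
u_N=v+\chi\re H_N+o(1)
\]
which are Beltrami near $L$, the error being uniform on $L$. By \eqref{eq:H}, $u_N\to v$ uniformly on compact subsets of $L\setminus W$.

\emph{Step 5: points where the leading term is small.} Suppose that, along a sequence $N\to\infty$, we have $p_N\to p\in U_1$ and that $S_N(p_N)$ is bounded. We claim that there is $z\in\C$ such that, along a subsequence,
\begin{equation}\label{eq:limit}
|S_N(p_N)|\to|\theta_1z|,\qquad T_N(p_N)\to|q\theta_1|\,e^{i\ell(z)},
\end{equation}
with the right-hand sides evaluated at $p$.

At $p_N$ write $N\kappa=j+\frac12+\sigma$ with $j\in\Z$ and $|\sigma|\leq\frac12$, and $N\psi\equiv\vartheta$ modulo $2\pi$ with $|\vartheta|\leq\pi$. Put
\[
Z=2q\sigma+i\vartheta,\qquad \Pi=(-1)^j\,b\,e^{i(j+1/2)\vartheta-q\sigma^2}.
\]
Then $|Z|$ is comparable to $|\sigma|+|\vartheta|$, and $|\Pi|$ is bounded above and away from zero. Substituting $k=j+\frac12+l$, so that $\xi=l-\sigma$, we get
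\begin{align*}
S_N/\Pi&=N\Theta(Z)+\theta_1\Big(B+r+(-1)^j\frac{i\pi}{2\kappa}\Big)+O(|Z|),\\
T_N/\Pi&=q\theta_1+O(|Z|).
\end{align*}
Since $S_N$ is bounded, $\Theta(Z)=O(N^{-1})$. In the parallelogram in which $Z$ varies, the only zero of $\Theta$ is the simple zero at the origin. Hence $Z=O(N^{-1})$ and $|\Pi|\to1$. The bounded sequence $z_N=S_N/(\Pi\theta_1)$ satisfies
\[
z_N=NZ+B+r+(-1)^j\frac{i\pi}{2\kappa}+o(1).
\]
Apply $\ell$ and use $\ell(NZ)=\kappa N\vartheta=(j+\frac12)\vartheta+o(1)$. This gives
\[
(j+\tfrac12)\vartheta=\ell(z_N)-\ell(B)-\ell(r)-(-1)^j\frac\pi2+o(1).
\]
For both parities of $j$ we have $(-1)^je^{-i(-1)^j\pi/2}=-i$. By \eqref{eq:phase}, it follows that
\[
T_N=-i\,q\theta_1\,e^{i(\omega-\ell(B)-\ell(r))}e^{i\ell(z_N)}+o(1)=|q\theta_1|\,e^{i\ell(z_N)}+o(1).
\]
Any limit point $z$ of $(z_N)$ satisfies \eqref{eq:limit}.

\emph{Step 6: absence of zeros.} Suppose that $u_N(p_N)=0$ for infinitely many $N$, with $p_N\in L$. We may assume that $p_N\to p$. Then $p\in W$, since $v$ has no zeros on $L\setminus W$. Put $\rho_N=e^{-N^2\Phi(p_N)}$.

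Project the equation $u_N(p_N)=0$ to the plane spanned by $\nabla t$ and $\nabla\psi$, and also pair it with $Y$. We have $|\re(S_N\zeta)|=|S_N||\nabla\Phi|$, $\ip{\zeta}{Y}=0$ and $\ip{\nu}{Y}=Y\kappa$. So \eqref{eq:H} gives, at $p_N$,
\begin{align}
|S_N|\,|\nabla\Phi|&\leq\rho_N\big(|v|+o(1)\big)+o(1),\label{eq:hor}\\
2\,Y\kappa\,\re T_N&=-\rho_N\big(\ip{v}{Y}+o(1)\big)+o(1).\label{eq:ver}
\end{align}
If $p\notin W_0$, then $\rho_N\to0$. If $p\in W_0$, then $\ip{v}{Y}>0$ at $p$, and \eqref{eq:ver} shows that $\rho_N$ is bounded. In both cases we may assume that $\rho_N\to\rho\in[0,\infty)$, and $S_N(p_N)$ is bounded by \eqref{eq:hor}. Step 5 now yields $z\in\C$ such that, at $p$,
\begin{equation}\label{eq:final}
|\theta_1z|\,|\nabla\Phi|\leq\rho|v|,\qquad 2|q\theta_1|\,Y\kappa\,\cos\ell(z)=-\rho\ip{v}{Y}.
\end{equation}
Recall that $Y\kappa>0$ at $p$, by (W3).

If $\rho=0$, the first relation gives $z=0$, which contradicts the second. If $\rho>0$, then $p\in W_0$. The second relation then gives $\cos\ell(z)<0$ and $\rho\leq2|q\theta_1|Y\kappa/\ip{v}{Y}$. Insert this bound in the first relation, and use $2\kappa|q\mu|=|\nabla\Phi|^2$ and \eqref{eq:tilt}:
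\[
|\ell(z)|\leq\frac{\kappa|\mu|}{\re\mu}\,|z|\leq\frac{\kappa|\mu|}{\re\mu}\cdot\frac{2|q|\,Y\kappa\,|v|}{|\nabla\Phi|\ip{v}{Y}}=\frac{|\nabla\Phi|\,Y\kappa}{\ip{\nabla\Phi}{\nabla\kappa}}\cdot\frac{|v|}{\ip{v}{Y}}\leq1 .
\]
This contradicts $\cos\ell(z)<0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
It suffices to construct the homotopy over $L$, ending at a field $u$ which is Beltrami near $L$. Indeed, the homotopy then extends to $M$, and an interpolation in a thin collar makes its endpoint agree with $u$ near $L$.

Apply Lemma \ref{lem:boxes}. Near $L$ we then have $\cB f=F$, where $F$ is a smooth field supported in a compact subset $S$ of the union of the cores. We treat all boxes simultaneously.

\subsubsection*{Making the error tangent to the slices}
Put $n=\nabla x/|\nabla x|^2$. For a smooth field $G$ supported in $S$ let $\mathcal NG=\lambda^{-1}\ip{G}{\nabla x}\,n$. For every function $h$ we have
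\[
\cB(h\nabla x)=\nabla h\times\nabla x-\lambda h\nabla x .
\]
Hence $G+\cB\mathcal NG$ is tangent to the slices. Set
\[
f_1=f+\mathcal NF,\qquad F_1=F+\cB\mathcal NF,\qquad H=n\times F_1+\mathcal N\cB(n\times F_1).
\]
Near $L$ we have $\cB f_1=F_1$. The fields $F_1$ and $\cB H$ are supported in $S$ and tangent to the slices, and $\nabla x\times H=-F_1$. Moreover, $\ip{f_1}{Y_0}=\ip{f}{Y_0}>0$ in the boxes and $f_1=f$ outside them. So the segment from $f$ to $f_1$ is a homotopy of nonsingular fields on $L$ which is constant on $K$.

\subsubsection*{Concentrating the error in wells}
Let $\delta>0$ and let $I$ be any $\delta$-periodic neighborhood of $\delta\Z$. Choose a smooth $\delta$-periodic function $\varphi$ with $|\varphi|\leq\delta$ and with $\varphi'=1$ outside $I$. Near $L$,
\[
\cB\big(f_1+\varphi(x)H\big)=\big(1-\varphi'(x)\big)F_1+\varphi(x)\cB H .
\]
By tangency, $\dv(\varphi(x)\cB H)=\varphi(x)\dv\cB H$. Thus the last term and its divergence are $O(\delta)$. Removing it by Lemma \ref{lem:linear}(i), we obtain a field $v$ such that
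\[
\cB v=\big(1-\varphi'(x)\big)F_1\ \text{ near } L,\qquad \sup_L|v-f_1|\leq C\delta,
\]
with $C$ independent of $\delta$ and $I$.

Let $D$ be the union, over all boxes, of the compact sets $\{|x|,|y|\leq\frac32,\ -\frac32\leq z\leq0\}$. We make three choices in turn. First fix $\delta$ so small that, for every $I$, the field $v$ is as close to $f_1$ as we wish. In particular, $v$ is nonsingular on $L$, and $\ip{v}{Y_0}$ has a positive lower bound on $D$ independent of $I$. Next apply Lemma \ref{lem:well} to the finitely many slices with $x\in\delta\Z$. We take the wells so thin that they are disjoint and that their union satisfies $W\subseteq D$ and $\ip{v}{Y}>0$ on $W_0$, again for every $I$. Finally, the open set $\{t>0\}$ contains $S\cap\{x\in\delta\Z\}$, so we can choose $I$ with
\[
\supp\big((1-\varphi'(x))F_1\big)\subseteq\{t>0\}.
\]
Then $v$ is Beltrami near the compact set $L'=L\setminus\{t>0\}$.

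\subsubsection*{Removing the error and the zeros}
The set $L'$ is Runge. Indeed, a relatively compact component of $M\setminus L'$ cannot meet $M\setminus L$, because $L$ is Runge. It would therefore be a component of $\{t>0\}$ contained in $W$. By (W2), $t$ would attain a maximum in it, although $t$ has no critical points.

By Lemma \ref{lem:linear}(ii) there is a Beltrami field $\widetilde v$ on $M$ which is as close to $v$ on $L'$ as we wish. Since $L'=(L\setminus W)\cup W_0$, Lemma \ref{lem:wave} applies to $\widetilde v$. We obtain a field $u$ which is Beltrami near $L$, has no zeros on $L$, and is close to $f_1$ on any prescribed compact subset of $L\setminus D$.

It remains to join $u$ to $f_1$. Take a cutoff function $\chi$ on $(-2,2)^2$ with values in $[0,1]$ which equals $1$ on $[-\frac32,\frac32]^2$. For $0\leq s\leq1$ define $\pi_s:L\to L$ to be the identity outside the boxes, and
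\[
\pi_s(x,y,z)=\big(x,y,\min\{z,-\tfrac74s\chi(x,y)\}\big)
\]
inside them. Then $\pi_1(L)$ is a compact subset of $L\setminus D$ that contains $K$, and we prescribe this subset above. Trivialize the tangent bundle of each box by its chart. The families $u\circ\pi_s$ and $f_1\circ\pi_s$ are homotopies of nonsingular fields which are constant on $K$. Their endpoints $u\circ\pi_1$ and $f_1\circ\pi_1$ are uniformly close, so the segment between them consists of nonsingular fields. All changes made on $K$ are arbitrarily small. This proves Proposition \ref{prop:step}, and with it Theorem \ref{thm:main}. \hfill\qed

\section{Contact structures overtwisted at infinity}\label{sec:overtwisted}

In this last section we prove Corollary \ref{cor:contact}. We need Beltrami fields that are overtwisted in a way which survives approximation.

\begin{lemma}\label{lem:disc}
Every nonempty open subset of $M$ contains an embedded closed disc $D$, with a nonsingular Beltrami field $w$ near it, such that every positive field sufficiently close to $w$ in the uniform norm on $D$ defines an overtwisted contact structure near $D$.
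\end{lemma}

\begin{proof}
In cylindrical coordinates on $\R^3$, consider the contact form $\cos r\,dz+r\sin r\,d\phi$ and the disc $D=\{z=r^2,\ r\leq4\}$. The characteristic foliation of $D$ is directed, away from the origin, by $\sin r\,\partial_r-2\cos r\,\partial_\phi$. This field has no zeros on the annulus $3\leq r\leq4$ and points into it along both boundary circles. Both properties persist under uniformly small changes of the pullback of the form to $D$. By the Poincar\'e--Bendixson theorem, they imply that the characteristic foliation has a closed leaf without singular points. Such a leaf is a Legendrian unknot with Thurston--Bennequin invariant zero, so the contact structure is overtwisted \cite[Sections 4.5 and 4.6]{Geiges}.

Embed a ball containing $D$ into the given open set so that the form becomes a positive contact form. Lemma \ref{lem:surface}, with $A=\emptyset$ and $A'=D$, now provides $w$.
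\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contact}]
Let $f_0$ be the unit normal field of the given contact structure. We repeat the induction in the proof of Theorem \ref{thm:main}, starting from $K_0=\emptyset$, with one addition at each stage.

Suppose that $K_j$ and $f_j$ have been constructed. In each of the finitely many components of $M\setminus K_j$, choose $D$ and $w$ as in Lemma \ref{lem:disc}. Choose also a smooth closed ball in that component which is a neighborhood of $D$ and lies in the domain of $w$. As balls are contractible, a homotopy supported away from $K_j$ makes $f_j$ equal to the fields $w$ near these balls. The union of $K_j$ and the balls is a Runge domain. We replace $K_j$ by this union and then choose $K_{j+1}$, taking care that the domains exhaust $M$. We take all later errors $\varepsilon_i$ so small that Lemma \ref{lem:disc} applies to the limit field on each disc.

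The limit $u$ is a nonsingular Beltrami field homotopic to $f_0$. A component of the complement of a compact set which is not relatively compact contains a component of $M\setminus K_j$ for large $j$, and hence one of the discs. So $u^\perp$ is overtwisted at infinity, and (C4) completes the proof.
\end{proof}

\end{document}
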